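\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\posslp}{\operatorname{PosSLP}}
\newcommand{\degslp}{\operatorname{DegSLP}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
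\newcommand{\PH}{\mathsf{PH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\sharpP}{\#\mathsf{P}}

\title{On the Hardness of PosSLP under a Weak Radical Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\posslp$ asks whether an integer given by a straight-line program is positive. B\"urgisser and Jindal proved that $\posslp\in\BPP$ implies $\NP\subseteq\BPP$, provided that a program for a polynomial $f$ can be efficiently converted into a program for the radical of $f$. We weaken this assumption and strengthen the conclusion. The radical may be replaced by any nonconstant polynomial, other than a scalar multiple of $f$, whose roots are roots of $f$ and whose multiplicities are at most the largest multiplicity of $f$. For instance, it is enough to lower an exponentially large multiplicity by one. No program for this polynomial is needed, only its degree, and a $\posslp$ oracle may be used to find it. Under this hypothesis $\posslp$ is $\PP$-hard under randomized Turing reductions, which matches a recent upper bound of Meiburg. The hypothesis is close to necessary: together with $\posslp\in\BPP$ it is equivalent to $\PP\subseteq\BPP$.

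The proof is an unconditional encoding of a $\sharpP$-complete problem in a polynomial with only two irreducible factors. Whether $\posslp$ is $\NP$-hard without any hypothesis remains open.
\end{abstract}

\section{Introduction}

\subsection{Straight-line Programs}

A short computation can produce a very large object, and simple questions about the object may then be difficult. A \emph{straight-line program (SLP)} of length $s$ starts from the constant $1$ and the variable $x$ and performs $s$ additions, subtractions or multiplications, each on two earlier values. It computes the polynomial in $\Z[x]$ produced by its last instruction. If $x$ is not used, it computes an integer. By induction, every polynomial occurring in an SLP of length $s$ has degree at most $2^s$, and the absolute values of its coefficients sum to at most $2^{2^s}$. Repeated squaring shows that both quantities can be this large, up to constant factors in the exponent.

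The problem $\degslp$ asks, for an SLP computing $f$ and an integer $d$ in binary, whether $\deg f\le d$. With an oracle for it, binary search finds $\deg f$ in polynomial time.

\subsection{PosSLP and Related Work}

The following problem is due to Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM09}.

\begin{problem}[$\posslp$]
The input is an SLP computing an integer. Decide whether this integer is positive.
\end{problem}

They showed that $\Ptime^{\posslp}$ consists exactly of the Boolean problems that constant-free Blum--Shub--Smale machines over the reals solve in polynomial time. They also proved that $\degslp$ reduces to $\posslp$, and that $\posslp$ lies in the counting hierarchy $\CH=\PP\cup\PP^{\PP}\cup\cdots$. Variants of the problem are studied in \cite{BDJ24}, and recent examples of $\posslp$-complete problems appear in \cite{SP26}. The upper bound was lowered this year.

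\begin{thm}[{Meiburg \cite[Theorem 5]{Mei26}}]\label{thm:meiburg}
$\posslp\in\BPP^{\PP}$.
\end{thm}

Much less is known about lower bounds. The \emph{radical} $\rad(f)$ of a nonzero polynomial $f\in\Z[x]$ is the product of its distinct irreducible factors. Constant factors will play no role in this paper. B\"urgisser and Jindal formulated the following constructive version of a conjecture of Dutta, Saxena and Sinhababu \cite{DSS22}.

\begin{conjecture}[\cite{BJ24}]\label{conj:radical}
For some $\epsilon>0$, a randomized polynomial time algorithm converts any SLP of length $s$ for $f$ into an SLP for $\rad(f)$, with error probability $O(s^{-1-\epsilon})$.
\end{conjecture}

\begin{thm}[{\cite[Theorem 1.2]{BJ24}}]\label{thm:BJ}
Conjecture~\ref{conj:radical} and $\posslp\in\BPP$ together imply $\NP\subseteq\BPP$.
\end{thm}

Their proof detects sign changes of the radical of a polynomial constructed by Perrucci and Sabia \cite{PS07}. That construction goes back to Plaisted's encoding of truth assignments by roots of unity \cite{Pla84}. Plaisted used it to prove $\NP$-hardness for common roots of sparse polynomials, and von zur Gathen, Karpinski and Shparlinski \cite{GKS96} extended it to $\sharpP$-hardness for counting common roots. See \cite{CFGHQ26} for recent work in this direction. To our knowledge, Theorem~\ref{thm:BJ} is the strongest published hardness result for $\posslp$.

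\subsection{Our Results}

Conjecture~\ref{conj:radical} asks for a great deal. All multiplicities must be brought down to one, and the result must again be given by an SLP. We show that neither demand is needed. For a nonconstant polynomial $f$, let $m(f)$ be the largest multiplicity of a complex root of $f$.

\begin{defn}
A \emph{reduct} of $f$ is a nonconstant polynomial $G\in\Z[x]$ such that every complex root of $G$ is a root of $f$, $m(G)\le m(f)$, and $G$ is not a scalar multiple of $f$.
\end{defn}

Suppose that $m(f)\ge2$. Then $\rad(f)$ is a reduct, and so are $\gcd(f,f')$ and all other nonconstant proper factors of $f$. Every integer polynomial with the same roots as $f$ and with multiplicities at most $m(f)-1$ is a reduct too. Among the integer polynomials that satisfy the two conditions on the roots, the definition excludes only the constants and the scalar multiples of $f$.

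We call an SLP of length $s\ge 1$ \emph{critical} if it computes a polynomial $f$ that has exactly two distinct irreducible factors in $\Q[x]$ and satisfies $m(f)\ge2^{s/12}$.

\begin{hyp}[Weak radical hypothesis]\label{hyp:weak}
There is a randomized polynomial time algorithm with an oracle for $\posslp$ which, given a critical SLP for $f$, outputs with probability at least $2/3$ the degree of some reduct of $f$.
\end{hyp}

The reduct may depend on the random choices, and nothing is required on other inputs. Conjecture~\ref{conj:radical} implies Hypothesis~\ref{hyp:weak}: pad the input until the error probability is below $1/3$, construct an SLP for the radical, and find its degree with the oracle. If $f$ itself were admitted as a reduct, the hypothesis would be a theorem, because $\degslp$ reduces to $\posslp$. Our main result is proved in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
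Assume Hypothesis~\ref{hyp:weak}. Then
\[
 \PH\subseteq\BPP^{\posslp}=\BPP^{\PP}.
\]
If the algorithm in the hypothesis is deterministic, then $\PP\subseteq\Ptime^{\posslp}$. If in addition to the hypothesis $\posslp\in\BPP$, then $\CH=\BPP$.
\end{thm}

So the hypothesis determines the complexity of $\posslp$ up to randomized Turing reductions. The theorem applies in particular to approximate computations, the setting in which factors of small degree are known to have small complexity \cite{Bur04}. An SLP in two variables $x,\eta$ \emph{approximates} a nonzero $G\in\Z[x]$ if it computes a polynomial of the form
\[
 \eta^e\,G(x)+\eta^{e+1}\,\widetilde G(x,\eta),\qquad e\ge0,\quad \widetilde G\in\Z[x,\eta].
\]
The order $e$ may be exponential in the length. This is a constant-free form of the presentable border complexity of \cite{BDS24}.

\begin{cor}\label{cor:border}
Suppose that a randomized polynomial time algorithm, given a critical SLP for $f$, outputs with probability at least $2/3$ an SLP approximating some reduct of $f$. Then $\PP\subseteq\BPP^{\degslp}\subseteq\BPP^{\posslp}$.
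\end{cor}

In Section~\ref{sec:radicals} we show that there is little room to weaken the hypothesis further, and no room to strengthen the last conclusion of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:converse}
If $\CH\subseteq\BPP^{\posslp}$, then Hypothesis~\ref{hyp:weak} holds. Moreover, the conjunction of Hypothesis~\ref{hyp:weak} and $\posslp\in\BPP$ is equivalent to $\PP\subseteq\BPP$.
\end{thm}

There is a reason for working with degrees and approximations. If the reduct is given by an exact SLP, the collapse follows with no assumption on $\posslp$. This is proved in Section~\ref{sec:exact}.

\begin{thm}\label{thm:exact}
Suppose that a randomized polynomial time algorithm, given a critical SLP for $f$, outputs with probability at least $2/3$ an SLP computing some reduct of $f$. Then $\CH=\BPP$.
\end{thm}

These hardness results come from one unconditional construction. We write $\#W$ for the number of satisfying assignments of a 3SAT formula $W$, and $|W|$ for its size.

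\begin{thm}\label{thm:construction}
Given a 3SAT formula $W$ and an integer $k\ge1$ in unary, one can compute in deterministic polynomial time an SLP of length at most $11k+\poly(|W|)$ for a polynomial
\[
 f=P^{2^k}E,
\]
where $P,E\in\Z[x]$ are coprime and irreducible in $\Q[x]$. From $W$, $k$ and the degree of an arbitrary reduct of $f$, one can compute $\#W$ in deterministic polynomial time.
\end{thm}

We stress that Theorem~\ref{thm:main} is conditional. We do not prove that $\posslp$ is $\NP$-hard, and we make no claim that Hypothesis~\ref{hyp:weak} is true.

\subsection{Proof Ideas}

\paragraph{Proof idea for Theorems~\ref{thm:main} and~\ref{thm:construction}:}
We use degrees where \cite{BJ24} uses signs. In Plaisted's encoding, a formula splits $A=x^M-1$ as $A_0A_1$, where the roots of $A_1$ stand for the satisfying assignments. The moduli can be chosen so that $\deg A_1$ determines $\#W$. This is not yet enough for us. The factors $A_0$ and $A_1$ are products of up to exponentially many cyclotomic polynomials. A reduct may treat each of them differently, or may consist of one obvious factor such as $x-1$, and then its degree says nothing.

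We therefore move the count into an irreducible polynomial. Arithmetizing $W$ gives a polynomial $H$ that vanishes at the roots of $A_0$ and has a fixed value $h\ne0$ at the roots of $A_1$. Hence $H(H-h)=AQ$ for some polynomial $Q$, and this $Q$ has a short SLP too. The identity gives two short expressions for one rational function:
\[
 \frac{H}{A}=\frac{Q}{H-h}.
\]
Equating each of them to $2^jx^J$ and clearing denominators gives two polynomials $F_0,F_1$ with short SLPs. Their greatest common divisor $P$ has degree $J+\deg A_1$, and it is irreducible for a suitable large $j$. A binomial in $F_0$ and $F_1$ of degree $K=2^k$ then equals $P^KE$, where $E$ is irreducible as well.

Now a reduct must be $P^aE^b$ up to a scalar, with $a\ne bK$. We choose the degrees on widely separated scales, so that two roundings recover $\deg P$ from $a\deg P+b\deg E$ without knowledge of $a$ and $b$.

\paragraph{Proof idea for Theorem~\ref{thm:exact}:}
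An exact SLP gives the first few coefficients of the reduct modulo a prime. For our polynomials, these yield three linear equations whose solution reveals $a$, $b$ and $\#W$.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts. Computing $\#W$ is $\sharpP$-complete \cite{Val79}, and $\PH\subseteq\Ptime^{\PP}=\Ptime^{\sharpP}$ \cite{Tod91}. Moreover $\PP^{\BPP}=\PP$ \cite{KSTT92}. Induction on the levels of $\CH$ then gives
\begin{equation}\label{eq:collapse}
 \PP\subseteq\BPP\quad\Longrightarrow\quad\CH=\BPP .
\end{equation}

\subsection{Degrees of Approximated Polynomials}

\begin{lem}\label{lem:borderdegree}
Given an SLP approximating $G$, one can compute $\deg G$ in polynomial time with an oracle for $\degslp$.
\end{lem}

\begin{proof}
Suppose the SLP has length $s$ and computes $F=\eta^eG+\eta^{e+1}\widetilde G$. Put $L=2^{s+1}$, so that $L>\deg_xF$. The Laurent polynomial $F(x,x^{-L})$ then has degree $\deg G-eL$. Run the SLP at $\eta=1/x^L$, storing each value as a numerator and a denominator. This gives an SLP of length $O(s)$ for the numerator of the result. All denominators are powers of $x^L$, so the degree of this numerator is congruent to $\deg G$ modulo $L$. As $0\le\deg G<L$, it determines $\deg G$.
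\end{proof}

\subsection{Roots of Unity and Straight-line Programs}\label{subsec:roots}

Fix a 3SAT formula $W$ in the variables $y_1,\dots,y_n$. We may assume $n\ge2$, since smaller formulas can be padded by variables that are forced to be true. Put
\[
 q=2^n\,n!-1,\qquad p_i=2+q\,(1+i\cdot n!)\quad(1\le i\le n),\qquad M=p_1\cdots p_n,\qquad A=x^M-1 .
\]
These integers have polynomially many bits. The number $q$ is odd and exceeds $2^n$, and
\[
 p_i>4,\qquad p_i\equiv2\pmod q,\qquad p_i\equiv1\pmod{n!}.
\]
The $p_i$ are pairwise coprime. Indeed, a common prime factor of $p_i$ and $p_{i'}$ with $i\neq i'$ divides $q(i-i')n!$, hence $q$ or $n!$, and the congruences exclude both. The idea of taking moduli congruent to $2$ is from \cite{GKS96,BJ24}. We do not need them to be prime.

Let $\mu_M$ be the group of complex $M$th roots of unity. Each $\omega\in\mu_M$ is uniquely a product $\omega_1\cdots\omega_n$ with $\omega_i\in\mu_{p_i}$. Following \cite{Pla84}, we associate with $\omega$ the assignment $y(\omega)$ in which $y_i$ is true if and only if $\omega_i=1$. Equivalently, $y_i$ is true if and only if $\omega^{M/p_i}=1$. Define
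\[
 A_1=\prod_{y(\omega)\text{ satisfies }W}(x-\omega),\qquad A_0=A/A_1,\qquad S=\deg A_1 .
\]
An assignment $y$ comes from exactly $\prod_{y_i\text{ false}}(p_i-1)$ roots of unity, and this number is $1$ modulo $q$. Therefore
\begin{equation}\label{eq:count}
 S\equiv\#W\pmod q,\qquad 0\le\#W<q .
\end{equation}

The next lemma arithmetizes $W$ and also supplies a certificate that the result takes only two values on $\mu_M$. Building such certificates gate by gate is a familiar technique in algebraic proof complexity, see \cite{GP18}.

\begin{lem}\label{lem:arith}
Given $W$, one can compute in polynomial time integers $d>M$ and $h\ge1$, and one SLP in which the polynomials $A$, $x^{d-M}$, $H$, $H-h$ and $Q$ all occur, such that:
\begin{enumerate}
\item $H(H-h)=AQ$.
\item For $\omega\in\mu_M$, we have $H(\omega)=h$ if $y(\omega)$ satisfies $W$, and $H(\omega)=0$ otherwise.
\item $H$ is monic of degree $d$, and $H\equiv x-2\pmod{x^4}$.
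\end{enumerate}
\end{lem}

\begin{proof}
Write $W$ using only $\wedge$ and $\neg$. We first construct, for each subformula, a triple $(H,h,Q)$ with properties 1 and 2.

For the variable $y_i$, put $p=p_i$ and $z=x^{M/p}$. Let $\sigma_r=\sum_{l<r}z^l$ and $\rho_r=\sum_{l<r}\sigma_l$, where $l\ge0$. Then $(z-1)\sigma_p=A$ and $(z-1)\rho_p=\sigma_p-p$, so that $\sigma_p(\sigma_p-p)=A\rho_p$. At $\omega\in\mu_M$, the value of $\sigma_p$ is $p$ if $\omega^{M/p}=1$, and $0$ otherwise. So we take $(\sigma_p,p,\rho_p)$. The recurrence
\[
 (z^{r+1},\sigma_{r+1},\rho_{r+1})=(z\cdot z^r,\ z^r+\sigma_r,\ \sigma_r+\rho_r)
\]
is linear with a matrix independent of $r$. Repeated squaring of this $3\times3$ matrix computes the triple with $O(\log M)$ instructions.

For a negation, replace $(H,h,Q)$ by $(h-H,h,Q)$. For the conjunction of formulas with triples $(H_1,h_1,Q_1)$ and $(H_2,h_2,Q_2)$, take
\[
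 \bigl(H_1H_2,\ h_1h_2,\ Q_1H_2^2+h_1H_1Q_2\bigr).
\]
Property 2 is clear. Property 1 follows from
\[
 H_1^2H_2^2-h_1h_2H_1H_2=(H_1^2-h_1H_1)H_2^2+h_1H_1(H_2^2-h_2H_2).
\]

Let $(H_0,h,Q_0)$ be the triple obtained for $W$, and let $\ell_0$ be the length of its SLP. The integer $h$ is a product of at most $|W|$ moduli. The polynomial $H_0$ is a polynomial in the $x^{M/p_i}$, and $M/p_i>4$, so $H_0\equiv H_0(0)\pmod{x^4}$. An SLP for $H_0(0)$ is obtained by substituting $0$ for $x$. Now put
\begin{gather*}
 d=2^{\ell_0}+M+4,\qquad T=x^{d-M}-x+H_0(0)+2,\\
 H=H_0+AT,\qquad Q=Q_0+T(2H_0-h)+AT^2 .
\end{gather*}
Properties 1 and 2 are preserved. Property 3 holds because $\deg H_0<d$ and $A\equiv-1\pmod{x^4}$.
\end{proof}

By property 2, $A_0=\gcd(A,H)$ and $A_1=\gcd(A,H-h)$. By Gauss's lemma, both lie in $\Z[x]$. Hence there are monic $B_0,B_1\in\Z[x]$ with
\begin{equation}\label{eq:factors}
 A=A_0A_1,\qquad H=A_0B_0,\qquad H-h=A_1B_1,\qquad Q=B_0B_1 .
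\end{equation}
The last equation follows from property 1. The degrees are $\deg B_0=d-M+S$ and $\deg B_1=d-S$. The polynomial $H$ does not vanish at $0$ or at a root of $A_1$, and $H-h$ does not vanish at $0$ or at a root of $A_0$. Consequently
\begin{equation}\label{eq:coprime}
 \gcd(xA_1,B_0)=1,\qquad\gcd(xA_0,B_1)=1 .
\end{equation}
The polynomials $A_0,A_1,B_0,B_1$ are used only in the analysis. We do not claim that they have short SLPs.

\section{$\PP$-hardness of PosSLP}\label{sec:main}

We need an irreducibility criterion whose only large parameter is a power of two, since such a number has a short SLP. The following is a variant of the criteria of Cavachi \cite{Cav00} and Bonciocat \cite{Bon16} for sums of two coprime polynomials. We prove it in Section~\ref{subsec:technical}.

\begin{lem}\label{lem:irreducible}
Let $u,v\in\Z[x]$ be monic and coprime, with $\deg v<\deg u\le e$. Suppose that all their complex roots have absolute value at most $R$, where $R\ge1$. Let $\kappa,j$ be positive integers such that
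\[
 \gcd\bigl(j,\ \kappa(\deg u-\deg v)\bigr)=1\qquad\text{and}\qquad 2^j>(3R)^{e\kappa}.
\]
Then $2^ju^\kappa-v^\kappa$ is irreducible in $\Q[x]$.
\end{lem}

We keep the notation of Section~\ref{subsec:roots}. Let $\ell=\poly(|W|)$ be the length of the SLP from Lemma~\ref{lem:arith}, so that $M<d\le2^\ell$. Given $k\ge1$, put
\begin{gather*}
 \alpha=2k+\ell+1,\qquad \beta=\alpha+2k+2,\qquad \gamma=\beta+k+\ell+2,\\
 K=2^k,\qquad J=2^\alpha+d-M,\qquad J'=2^\beta+d-M,\qquad j=2^\gamma+1,\qquad N=J+J'+M .
\end{gather*}
The polynomials that we compute are
\begin{equation}\label{eq:f}
 F_0=2^jx^JA-H,\qquad F_1=2^jx^J(H-h)-Q,\qquad f=2^j\bigl(x^{J'}F_0\bigr)^K-F_1^K .
\end{equation}
For the analysis, define
\begin{equation}\label{eq:PE}
 P=2^jx^JA_1-B_0,\qquad E=2^j\bigl(x^{J'}A_0\bigr)^K-B_1^K .
\end{equation}

\begin{lem}\label{lem:structure}
We have $f=P^KE$. The polynomials $P$ and $E$ are coprime and irreducible in $\Q[x]$, and
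\[
 \deg P=J+S,\qquad\deg E=K(N-\deg P).
\]
\end{lem}

\begin{proof}
By \eqref{eq:factors}, $F_0=A_0P$ and $F_1=B_1P$. Substituting into \eqref{eq:f} gives $f=P^KE$.

We apply Lemma~\ref{lem:irreducible} twice, with $e=2^{\beta+1}$ and $R=2^{2^\ell}$. For $P$ we take $(u,v,\kappa)=(x^JA_1,B_0,1)$, and for $E$ we take $(u,v,\kappa)=(x^{J'}A_0,B_1,K)$. In both cases $u$ and $v$ are monic, they are coprime by \eqref{eq:coprime}, and $\deg u\le2^\beta+d\le e$. The differences $\deg u-\deg v$ are
\[
 (J+S)-(d-M+S)=2^\alpha\qquad\text{and}\qquad(J'+M-S)-(d-S)=2^\beta .
\]
They do not depend on the unknown number $S$. Since $j$ is odd and $\kappa$ is a power of two, the gcd condition holds.

The roots of $u$ are $0$ or roots of unity. The roots of $v$ are roots of the monic polynomial $H$ or $H-h$, so their absolute values are at most the sum of the absolute values of its coefficients. This sum is at most $R$. Finally,
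\[
 e\kappa\log_2(3R)\le2^{\beta+1}\cdot2^k\cdot2^{\ell+1}=2^\gamma<j .
\]
So $P$ and $E$ are irreducible. Their degrees are $J+S$ and $K(J'+M-S)=K(N-\deg P)$. As $\deg E>2^\beta>\deg P$, they are coprime.
\end{proof}

Irreducible polynomials over $\Q$ have simple roots, so $m(f)=K\ge2$. A reduct of $f$ has rational coefficients and no roots other than those of $P$ and $E$. It therefore has the form
\begin{equation}\label{eq:reduct}
 G=c\,P^aE^b,\qquad c\in\Q\setminus\{0\},\qquad 0\le a,b\le K,\qquad (a,b)\notin\{(0,0),(K,1)\}.
\end{equation}
The two excluded pairs are the only ones in this range with $a=bK$. Thus
\begin{equation}\label{eq:t}
 t:=a-bK\qquad\text{satisfies}\qquad 0<|t|\le K^2 .
\end{equation}

\begin{lem}\label{lem:decode}
From $W$, $k$ and the degree of a reduct $G$ of $f$, one can compute $\#W$ in polynomial time.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:structure},
\[
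 \deg G=a\deg P+bK(N-\deg P)=bKN+t\deg P .
\]
We have $\deg P\le2^\alpha+d\le2^{\alpha+1}$, and hence $|t|\deg P\le2^{\beta-1}<N/2$. So the integer $t\deg P$ is the residue of $\deg G$ modulo $N$ of least absolute value, and we can compute it.

Next, $t\deg P=tJ+tS$, where $|t|S\le K^2M<2^{\alpha-1}<J/2$. So $t$ is the integer nearest to $(t\deg P)/J$. Since $t\neq0$, a division gives $\deg P$, and then $S=\deg P-J$. By \eqref{eq:count}, $\#W$ is the remainder of $S$ modulo $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
After Lemmas~\ref{lem:structure} and~\ref{lem:decode}, it remains to bound the length of an SLP for $f$. We extend the SLP of length $\ell$ from Lemma~\ref{lem:arith}. The powers $x^J$ and $x^{J'}$ take $\beta$ squarings and two multiplications by $x^{d-M}$. The integer $2^j$ takes $\gamma+2$ instructions. Five more give $F_0$ and $F_1$, and another $2k+3$ give $f$. The total is
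\[
 \ell+\beta+\gamma+2k+12=11k+4\ell+20 .
\]
The SLP can be written down in time polynomial in $|W|+k$.
\end{proof}

For $k=4\ell+20$, the SLP has length $s=12k$, and $m(f)=2^{s/12}$. It is therefore critical. We call it \emph{the critical SLP of $W$}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $W$, construct its critical SLP, run the algorithm of Hypothesis~\ref{hyp:weak}, and apply Lemma~\ref{lem:decode} to the answer. If this procedure breaks down, output $0$. With probability at least $2/3$ the result is $\#W$. Different runs may refer to different reducts, but all successful runs return the same number. A majority vote thus makes the error probability exponentially small.

It follows that $\BPP^{\PP}\subseteq\BPP^{\posslp}$. The reverse inclusion follows from Theorem~\ref{thm:meiburg}, and $\PH\subseteq\BPP^{\PP}$ by Toda's theorem. If the algorithm of the hypothesis is deterministic, then so is the whole reduction, and $\PP\subseteq\Ptime^{\posslp}$. If $\posslp\in\BPP$, then $\PP\subseteq\BPP^{\BPP}=\BPP$, and \eqref{eq:collapse} gives $\CH=\BPP$.
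\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:border}]
By Lemma~\ref{lem:borderdegree}, the assumed algorithm yields an algorithm as in Hypothesis~\ref{hyp:weak} whose oracle is $\degslp$. The reduction above uses no other oracle, and $\degslp$ reduces to $\posslp$.
\end{proof}

\begin{remark}
We may also take $k=1$. Theorem~\ref{thm:main}, Corollary~\ref{cor:border} and Theorem~\ref{thm:exact} therefore remain true if critical SLPs are replaced by SLPs for polynomials $P^2E$ with $P,E$ irreducible and coprime. In particular, counting the distinct complex roots of a polynomial given by an SLP is $\sharpP$-hard even under this promise.
\end{remark}

\subsection{Proof of the Technical Lemma}\label{subsec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:irreducible}]
Put $F=2^ju^\kappa-v^\kappa$ and $\Delta=\deg u-\deg v$. The leading coefficient of $F$ is $2^j$. Since $u$ and $v$ are coprime, no root of $F$ is a root of $u$.

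We first show that every complex root $\theta$ of $F$ satisfies
\begin{equation}\label{eq:small}
 0<|u(\theta)|<1 .
\end{equation}
Suppose that $|\theta|\ge2R$. Then $|\theta|/2\ge1$, and
\[
 |v(\theta)|\le\Bigl(\frac{3|\theta|}{2}\Bigr)^{\deg v}\le3^e\Bigl(\frac{|\theta|}{2}\Bigr)^{\deg u}\le3^e\,|u(\theta)| .
\]
This contradicts $|v(\theta)|^\kappa=2^j|u(\theta)|^\kappa$, because $2^j>3^{e\kappa}$. Hence $|\theta|<2R$. It follows that $|v(\theta)|\le(3R)^e$, and so $|u(\theta)|^\kappa\le2^{-j}(3R)^{e\kappa}<1$. This proves \eqref{eq:small}.

Next, extend the $2$-adic valuation $\nu$ to the algebraic numbers, with $\nu(2)=1$. Let $\theta$ be a root of $F$ with $\nu(\theta)<0$. As $u$ and $v$ are monic integer polynomials, $\nu(u(\theta))=\nu(\theta)\deg u$ and $\nu(v(\theta))=\nu(\theta)\deg v$. The equation $F(\theta)=0$ then forces
\begin{equation}\label{eq:valuation}
 \nu(\theta)=-\frac{j}{\kappa\Delta}.
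\end{equation}

Now let $g\in\Z[x]$ be a nonconstant primitive factor of $F$ with positive leading coefficient. By Gauss's lemma, this coefficient is $2^i$ for some $i\geq 0$. If $i=0$, then $\prod_{g(\theta)=0}u(\theta)$ is an integer, which is impossible by \eqref{eq:small}. So $i\ge1$.

The minimum valuation of the coefficients of a polynomial is additive under products. Applying this to $g=2^i\prod(x-\theta)$, and using that $g$ is primitive, we get
\[
 0=i+\sum_{g(\theta)=0}\min\{0,\nu(\theta)\}.
\]
By \eqref{eq:valuation}, this says that $i\kappa\Delta=rj$, where $r$ is the number of roots of $g$ of negative valuation. Since $j$ is coprime to $\kappa\Delta$, it divides $i$, and therefore $i\ge j$.

Thus every nonconstant primitive factor of $F$ has leading coefficient divisible by $2^j$. The leading coefficient of $F$ is $2^j$, so $F$ is not a product of two nonconstant factors.
\end{proof}

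\section{Hardness of Constructing Reducts}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. The task is to recover $\#W$ from an SLP for a reduct without computing its degree. For $F\in\Q[x]$ with $F(0)\ne0$, let $\pi_i(F)$ be the sum of $\theta^{-i}$ over the roots $\theta$ of $F$, counted with multiplicity. Then
\[
 -\frac{xF'}{F}=\sum_{i\ge1}\pi_i(F)\,x^i .
\]
Each $\pi_i$ turns products into sums, and $\pi_1,\pi_2,\pi_3$ depend only on $F$ modulo $x^4$. Note that $f(0)\neq0$, by \eqref{eq:PE} and \eqref{eq:coprime}.

\begin{lem}\label{lem:powersums}
Suppose that every satisfying assignment of $W$ has an even number of false variables. Let $G$ and $t$ be as in \eqref{eq:reduct} and \eqref{eq:t}. Then for $i=1,2,3$,
\begin{equation}\label{eq:system}
 \pi_i(G)=a\cdot2^{-i}+bK\cdot(h+2)^{-i}+t\cdot\#W .
\end{equation}
\end{lem}

\begin{proof}
Let $i\le3$. Since $p_l>i$, the sum of $\zeta^{-i}$ over $\zeta\in\mu_{p_l}\setminus\{1\}$ is $-1$. Hence the sum of $\omega^{-i}$ over the roots of unity with a given assignment $y$ is $-1$ raised to the number of false variables in $y$. So $\pi_i(A_1)=\#W$. As $\pi_i(A)=0$, we also get $\pi_i(A_0)=-\#W$.

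By Lemma~\ref{lem:arith}, $\pi_i(H)=2^{-i}$ and $\pi_i(H-h)=(h+2)^{-i}$. Modulo $x^4$ we have $P\equiv-B_0$ and $E\equiv-B_1^K$. Using \eqref{eq:factors}, we obtain
\[
 \pi_i(P)=2^{-i}+\#W,\qquad\pi_i(E)=K\bigl((h+2)^{-i}-\#W\bigr).
\]
Substituting into $\pi_i(G)=a\,\pi_i(P)+b\,\pi_i(E)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Given a 3SAT formula, add for each variable a new variable and clauses that force the two to be equal. The resulting formula $W$ has the same number of satisfying assignments and meets the assumption of Lemma~\ref{lem:powersums}. Let $n$ be its number of variables. Run the assumed algorithm on the critical SLP of $W$, and suppose that it returns an SLP for a reduct $G$.

The nonzero integer $2h(h+1)(h+2)G(0)$ has at most $2^{\poly(|W|)}$ prime factors. By the prime number theorem, we can sample in polynomial time a number $\lambda>2^{n+1}K^2$ which, with probability at least $0.99$, is a prime not dividing this integer. Evaluating the SLP in $\F_\lambda[x]/(x^4)$ gives $\pi_1(G),\pi_2(G),\pi_3(G)$ modulo $\lambda$.

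Regard \eqref{eq:system} as a linear system in the unknowns $a$, $bK$ and $t\cdot\#W$. Its matrix has the entries $w^i$, for $i=1,2,3$ and $w\in\{1/2,\,1/(h+2),\,1\}$. These three nodes are nonzero and distinct in $\F_\lambda$, so the matrix is invertible. The three unknowns are integers of absolute value at most $2^nK^2<\lambda/2$, so we recover them exactly. We then know $t=a-bK\ne0$, and hence $\#W$.

The procedure succeeds with probability above $0.6$, and a majority vote reduces the error. Thus $\PP\subseteq\BPP$, and \eqref{eq:collapse} completes the proof.
\end{proof}

\section{Complexity of Radicals}\label{sec:radicals}

We turn to Theorem~\ref{thm:converse}. It rests on the following upper bound, which is a consequence of the work of Andrews and Wigderson \cite{AW24} and of Andrews, Garg and Schost \cite{AGS26} on greatest common divisors in constant depth. We include a short argument along their lines.

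\begin{lem}\label{lem:upper}
Given an SLP computing a nonconstant polynomial $f$, one can compute $\deg\rad(f)$ in polynomial time with an oracle in $\CH$.
\end{lem}

\begin{proof}
We use three known facts.
\begin{enumerate}
\item The bits of an integer given by an SLP can be computed in $\CH$ \cite[Theorem 4.1]{ABKM09}. By Kronecker substitution, the same holds for the coefficients of $f$.
\item If a function in Dlogtime-uniform $\TC^0$ is applied to an exponentially long input whose bits are computable in $\CH$, then the bits of the output are computable in $\CH$. This is the method of proof of that theorem.
\item Iterated sums and products of integers are in Dlogtime-uniform $\TC^0$ \cite{HAB02}. By Kronecker substitution, so are iterated products of univariate integer polynomials.
\end{enumerate}
It therefore suffices to compute $\deg\rad(f)$ from the list of coefficients of $f$ by a constant number of rounds of iterated sums and products.

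Let $D=\deg f$ and $g=f+f'$. A root of $f$ of multiplicity $m$ is a root of $g$ of multiplicity exactly $m-1$. Hence exactly $\deg\rad(f)$ of the $D$ roots $\theta$ of $g$, counted with multiplicity, satisfy $f(\theta)\ne0$. So $\deg\rad(f)$ is the degree of the polynomial
\[
 \prod_{g(\theta)=0}\bigl(1-f(\theta)\,z\bigr)\equiv\exp\Bigl(-\sum_{i=1}^D\frac{z^i}{i}\sum_{g(\theta)=0}f(\theta)^i\Bigr)\pmod{z^{D+1}} .
\]
Each inner sum is a linear combination of the power sums of the roots of $g$ of order at most $D^2$, and its coefficients are those of $f^i$. The power sums are the coefficients of $g'/g$ as a series in $1/x$, which we obtain from a truncated geometric series. The exponential series may be truncated after $D+1$ terms. All denominators can be cleared by powers of $D!$ and of the leading coefficient of $f$ with polynomially bounded exponents. This takes a constant number of rounds. The degree is the position of the last nonzero coefficient.
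\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For a critical SLP, $\rad(f)$ is a reduct of $f$. If $\CH\subseteq\BPP^{\posslp}$, then the oracle in Lemma~\ref{lem:upper} can be simulated with exponentially small error, and Hypothesis~\ref{hyp:weak} follows.

The hypothesis together with $\posslp\in\BPP$ gives $\PP\subseteq\BPP$ by Theorem~\ref{thm:main}. Conversely, suppose that $\PP\subseteq\BPP$. Then $\CH=\BPP$ by \eqref{eq:collapse}. So $\posslp\in\BPP$, and the hypothesis holds by the first part.
\end{proof}

\begin{remark}
Hypothesis~\ref{hyp:weak} lies between two hardness statements:
\[
 \CH\subseteq\BPP^{\posslp}\quad\Longrightarrow\quad\text{Hypothesis~\ref{hyp:weak}}\quad\Longrightarrow\quad\PP\subseteq\BPP^{\posslp}.
\]
Unlike Conjecture~\ref{conj:radical}, it does not assert that any polynomial has a short SLP, and refuting it would prove $\PP\not\subseteq\BPP$. We do not know that it implies $\NP\subseteq\BPP$ by itself. The same goes for the assumption of Corollary~\ref{cor:border}. The proof of Theorem~\ref{thm:exact} does not apply there, since no efficient way is known to extract the coefficient of an exponentially large power of $\eta$ modulo a prime.
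\end{remark}

\section{Conclusion and Open Questions}

We have shown that $\posslp$ is complete for $\PP$ under randomized Turing reductions as soon as a $\posslp$ oracle can find the degree of one reduct of a polynomial with two irreducible factors. This replaces the constructive radical conjecture in the theorem of B\"urgisser and Jindal by a nearly necessary hypothesis, and it replaces $\NP$ by a class that matches the known upper bound. Several questions remain.

\begin{enumerate}
\item Is $\posslp$ $\NP$-hard unconditionally? Our construction stops short at a definite point. A $\posslp$ oracle computes $\deg f=K\deg P+\deg E$. If one could construct an SLP for $P^K$ times a nonzero cofactor of degree less than $K$, then rounding would give $\deg P$, and $\PP$-hardness would follow. Our cofactor has degree larger than $K$ by an exponential factor.

\item Can the degree of a reduct be computed, for critical SLPs, in randomized polynomial time with a $\PP$ oracle? Hypothesis~\ref{hyp:weak} would then be equivalent to $\PP\subseteq\BPP^{\posslp}$.

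\item Is it $\NP$-hard to approximate the number of distinct complex roots of a polynomial given by an SLP within a constant factor? Our decoding uses the exact degree of the reduct.
\end{enumerate}

\end{document}
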